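\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{$L^p$ Boundedness of the High-Frequency Wave Operators of Schr\"odinger Dynamics with Time-dependent Potentials: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soffer and Wu proved that, for time-dependent potentials of Mikhlin type on $\R^3$, the high-frequency part of the wave operator is bounded on $L^p$ for all $1\le p\le\infty$. We give a short, self-contained proof. The Born series is generated by a single linear map acting on functions holomorphic in time, and one identity for the phase shows that this map is a contraction at high frequency. The proof works in every dimension $n\ge3$ and needs less decay of the potential.
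\end{abstract}

\section{Introduction}

Let $H_0=-\Delta_x$ on $L^2(\R^n)$, $n\ge3$, and let $V(x,t)$ be real, bounded and continuous. We write $U(t,s)$ for the unitary propagator of
\[
i\partial_t\psi=(H_0+V(x,t))\psi .
\]
Our subject is the wave operator
\begin{equation}
\Omega=s\text{-}\lim_{t\to+\infty}U(0,t)e^{-itH_0}\qquad\text{on }L^2,
\end{equation}
together with its Abel regularization
\begin{equation}\label{abel}
\Omega_\epsilon=1+i\int_0^\infty e^{-\epsilon t}\,U(0,t)V(t)e^{-itH_0}\,dt,\qquad \epsilon>0 .
\end{equation}
Here $V(t)$ is multiplication by $V(\cdot,t)$, and we set $\Omega_0=\Omega$. The limit $t\to-\infty$ reduces to this one by time reversal.

Fix a smooth function $\beta:\R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. The high-frequency cutoff is $\beta(H_0>M):=\beta(H_0/M)$. Hats denote the unitary Fourier transform in the space variable.

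\subsection{Background and previous method}

Journ\'e, Soffer and Sogge \cite{JSS} observed that $e^{itH_0}Ve^{-itH_0}$ is bounded on $L^p$, uniformly in $t$, when $\hat V\in L^1$. This is the cancellation lemma (CL). For time-independent potentials, $L^p$ bounds for wave operators are due to Yajima \cite{Y}, who wrote the first Born term as an average of reflections and translations. Beceanu \cite{B} and Beceanu and Schlag \cite{BS} obtained such a formula for the whole wave operator. See \cite{SW2} for another treatment of low frequencies, and \cite{CMY} for the present state of the time-independent theory.

For time-dependent potentials, Jensen \cite{J} proved $L^p$ bounds when $\hat V$ is integrable in time with values in the finite measures. Rodnianski and Schlag \cite{RS} proved dispersive estimates for small potentials.

Soffer and Wu \cite[Theorem 1.1]{SW} treated large potentials on $\R^3$ that need not decay in time. They assumed that, for some $c\ge1$ and $\hat V_0\in L^1\cap L^\infty$,
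\begin{equation}\label{SWcond}
\sup_{t}\frac{(1+|t|)^a}{a!}\sum_{l,j=0}^2\sum_{m,r=1}^3
\big|\partial_t^a\partial_{\xi_r}^l\partial_{\xi_m}^j\hat V(\xi,t)\big|\le c^a|\hat V_0(\xi)|,\qquad a=0,1,2,\dots
\end{equation}
They concluded that, for large $M$, the operator $\Omega\beta(H_0>M)$ and its adjoint exist and are bounded on every $L^p$.

Their proof, the only one we know, estimates the $k$-th Born term as a $k$-fold oscillatory integral. Each intermediate frequency is split into four regions. In three of them one integrates by parts in a frequency coordinate. In the fourth one integrates by parts in time, by a branching procedure with a stopping rule. The resulting terms fall into three types, and a combinatorial lemma counts the time derivatives.

\subsection{Cancellation lemmas for amplitudes}

We do not expand the $k$-fold integrals. We encode each Born term by an amplitude $F(\xi,t,z)$, so that one fixed linear map $K$ produces the next term. Two observations show that $K$ is a contraction.

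First, \eqref{SWcond} makes the potential bounded and holomorphic in $t$ on a sector-like region $\Sigma$. The supremum over $\Sigma$ is submultiplicative, and by Cauchy's inequality it controls $(s\partial_s)^lF(\xi,t+s,z)$. Time derivatives are therefore recovered at each step at a fixed cost, and there is nothing to count.

Second, let $q$ be the incoming frequency and $\xi+q$ an intermediate one. The phase $\phi=s(|\xi+q|^2-|q|^2)$ satisfies
\begin{equation}\label{key}
|q|^2e^{i\phi}=\Big(-\frac{\Delta_\xi}{4s^2}+i\partial_s+\frac{in}{2s}\Big)e^{i\phi}.
\end{equation}
Integration by parts with \eqref{key} divides only by $|q|^2$, which is large. No decomposition of the intermediate frequencies is needed.

These two observations replace the analysis of the higher Born terms in \cite{SW}. The remaining ideas are borrowed. Summing the Born series at high frequency is the strategy of \cite{SW}. Lemma \ref{ICL} is a version of the improved cancellation lemma of \cite{SW}, and it rests on Yajima's change of variables. Applying the first-order formula to a modified amplitude goes back to \cite{Y,B,BS}. Treating time as an extra variable, acted on by translations, is in the spirit of Howland \cite{H}.

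\subsection{Main result}

We assume that $V$ is real and that, for some $\sigma>3$, $c\ge1$ and $w_0\in L^1\cap L^\infty(\R^n)$,
\begin{equation}\label{cond}
\langle x\rangle^\sigma V(x,t)=\int e^{ix\cdot\xi}w(\xi,t)\,d\xi,\qquad
|\partial_t^aw(\xi,t)|\le \frac{a!\,c^a}{(1+t)^{a}}\,w_0(\xi)
\end{equation}
for all $t\ge0$ and all integers $a\ge0$. Put $N=\|w_0\|_{L^1}+\|w_0\|_{L^\infty}$.

Condition \eqref{SWcond} implies \eqref{cond} with $n=3$ and $\sigma=4$. Indeed, take $w=(2\pi)^{-3/2}(1-\Delta_\xi)^2\hat V$ and note that
\[
(1-\Delta_\xi)^2=1-2\sum_r\partial_{\xi_r}^2+\sum_{r,m}\partial_{\xi_r}^2\partial_{\xi_m}^2 .
\]
So the following theorem contains \cite[Theorem 1.1]{SW}.

\begin{theorem}\label{main}
Let $n\ge3$ and let $V$ satisfy \eqref{cond}. There is $C=C(n,\sigma,c,\beta)$ such that, for $M\ge C(1+N)^2$, the operators
\[
W_\epsilon:=\Omega_\epsilon\,\beta(H_0>M),\qquad \epsilon\ge0,
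\]
have the following properties.
\begin{enumerate}
\item[(i)] $W_\epsilon$ and $W_\epsilon^*$ extend to $L^p$ for all $1\le p\le\infty$, with norms at most $C(1+N)$.
\item[(ii)] As $\epsilon\downarrow0$, $W_\epsilon\to\Omega\beta(H_0>M)$ and $W_\epsilon^*\to\beta(H_0>M)\Omega^*$. The convergence is strong on $L^p$ for $1\le p<\infty$, strong on $C_0(\R^n)$, and weak-$*$ on $L^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
On $L^\infty$ the operators are defined by duality with $L^1$. The endpoint $p=\infty$ is also handled through $C_0$ and duality in \cite{SW}. This is unavoidable: Example \ref{ex} shows that $W_\epsilon f$ need not converge in norm for general $f\in L^\infty$.
\end{remark}

\section{Cancellation Lemmas}

\subsection{Notation}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p$ for the $L^p$ norm. Constants, including those implicit in $\lesssim$, depend only on $n,\sigma,c,\beta$. We abbreviate $\beta_M=\beta(H_0>M)$. This operator is convolution with a finite measure whose total variation does not depend on $M$.

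Let $\theta=1+|\xi|^{-2}$, and let $X_p$ be the space of functions $g(\xi,z)$ on $\R^n\times\R^n$ with finite norm
\[
\|g\|_{X_p}=\int\theta\,\|g(\xi,\cdot)\|_{p}\,d\xi .
\]
The identity behind the CL, immediate on the Fourier side, is
\begin{equation}\label{CL}
\big(e^{isH_0}e^{ix\cdot\xi}e^{-isH_0}f\big)(x)=e^{ix\cdot\xi+is|\xi|^2}f(x+2s\xi).
\end{equation}

Let $\mu\ge1$ and $0\le g\in X_1\cap X_\infty$. We say that a function $G(\xi,s,z)$, $s>0$, is \emph{controlled by $g$ at scale $\mu$} if the following derivatives are continuous and satisfy
\begin{equation}\label{control}
|\partial_\xi^\alpha(s\partial_s)^lG(\xi,s,z)|\le\mu^{|\alpha|}g(\xi,z),\qquad|\alpha|\le2,\ l\le2 .
\end{equation}
For such $G$ and $\epsilon>0$, define
\begin{align*}
I_\epsilon G(x)&=\int_0^\infty\!\!\int e^{-\epsilon s}e^{ix\cdot\xi+is|\xi|^2}G(\xi,s,x+2s\xi)\,d\xi\,ds,\\
J_\epsilon G(z)&=\int_0^\infty\!\!\int e^{-\epsilon s}e^{is|\xi|^2}G(\xi,s,z+2s\xi)\,d\xi\,ds .
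\end{align*}
Both integrals converge absolutely and define continuous functions. Since $|(s\partial_s)^le^{-\epsilon s}|\lesssim e^{-\epsilon s/2}$ for $l\le2$, the function $e^{-\epsilon s}G$ satisfies \eqref{control} with $Ce^{-\epsilon s/2}g$ in place of $g$. This is why all the bounds below are uniform in $\epsilon$.

\subsection{Improved CL}

Write $\xi=r\omega$ with $|\omega|=1$, and let $S_\omega x=x-2(x\cdot\omega)\omega$. Define the positive operator
\[
\cQ g(x)=\int_{\R^n}\int_\R\frac{\theta}{\theta+\rho^2}\,g(\xi,S_\omega x+2\rho\omega)\,d\rho\,\frac{d\xi}{|\xi|}.
\]
The map $x\mapsto S_\omega x+2\rho\omega$ is an isometry, and $\int\theta(\theta+\rho^2)^{-1}d\rho=\pi\theta^{1/2}=\pi|\xi|\theta/\langle\xi\rangle$. So Minkowski's inequality gives
\begin{equation}\label{Q}
\|\cQ g\|_p\le\pi\|\langle\xi\rangle^{-1}g\|_{X_p},\qquad1\le p\le\infty .
\end{equation}

\begin{lemma}\label{ICL}
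If $G$ is controlled by $g$ at scale $1$, then $|I_\epsilon G|\lesssim\cQ g$.
\end{lemma}

\begin{proof}
Substitute $s=u/r$, and then $\rho=u+x\cdot\omega$. The phase becomes $r\rho$, and $x+2s\xi$ becomes $z=S_\omega x+2\rho\omega$, which does not depend on $r$. Thus
\begin{equation}\label{polar}
I_\epsilon G(x)=\int_{S^{n-1}}\int_{\rho>x\cdot\omega}\int_0^\infty e^{ir\rho}\Phi(r)\,dr\,d\rho\,d\omega,
\qquad \Phi(r)=r^{n-2}e^{-\epsilon u/r}G(r\omega,u/r,z).
\end{equation}
On functions of $(\xi,s)=(r\omega,u/r)$ we have $\partial_r=\omega\cdot\nabla_\xi-r^{-1}s\partial_s$. Also $1$ and $r^{-1}$ are at most $\theta^{1/2}$. Hence
\[
|\Phi^{(j)}(r)|\lesssim\theta^{j/2}r^{n-2}g(r\omega,z),\qquad j\le2 .
\]
These bounds persist, uniformly in $\delta\in(0,1)$, if $\Phi$ is multiplied by $\beta(r/\delta)(1-\beta(\delta r))$. By dominated convergence in \eqref{polar}, we may therefore assume that $\Phi$ has compact support in $(0,\infty)$.

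Now use $e^{ir\rho}=(\theta+\rho^2)^{-1}(\theta-\partial_r^2)e^{ir\rho}$ and $|\partial_r^j(\theta+\rho^2)^{-1}|\lesssim r^{-j}(\theta+\rho^2)^{-1}$. Integration by parts gives
\begin{equation}\label{radial}
\Big|\int e^{ir\rho}\Phi\,dr\Big|
=\Big|\int e^{ir\rho}\Big[\frac{\theta\Phi}{\theta+\rho^2}-\Big(\frac{\Phi}{\theta+\rho^2}\Big)''\Big]dr\Big|
\lesssim\int_0^\infty\frac{\theta}{\theta+\rho^2}\,g(r\omega,z)\,r^{n-2}dr .
\end{equation}
Integrate in $\rho$ and $\omega$.
\end{proof}

\subsection{CL on high frequency space}

We say that a function has \emph{high frequency} if its Fourier transform in $z$ is supported in $\{|q|^2\ge M/2\}$.

\begin{lemma}\label{HF}
For $M,\mu\ge1$ there is a positive measure $\nu_\mu$ on $(0,\infty)\times\R^n$, of total mass $\lesssim\mu M^{-1/2}$, with the following property. If $G$ has high frequency and is controlled by $g$ at scale $\mu$, then for all $\epsilon>0$ and all $z$,
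\[
|J_\epsilon G(z)|\le\iint g(\xi,z+2s\xi-y)\,d\nu_\mu(s,y)\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $s_0=\mu M^{-1/2}$ and $G_1=\beta(s/s_0)e^{-\epsilon s}G$. The difference $e^{-\epsilon s}G-G_1$ is supported in $s\le s_0$ and bounded by $g$. It contributes the measure $1_{s\le s_0}\,ds\,\delta_0(dy)$, of mass $s_0$.

It remains to treat $JG_1$, where $J$ denotes $J_\epsilon$ without the factor $e^{-\epsilon s}$. With $\phi=s(|\xi+q|^2-|q|^2)$,
\[
\widehat{JG_1}(q)=(2\pi)^{-n/2}\int e^{-iq\cdot z}\iint e^{i\phi}G_1(\xi,s,z)\,d\xi\,ds\,dz .
\]
We have $\Delta_\xi e^{i\phi}=(2ins-4s^2|\xi+q|^2)e^{i\phi}$ and $i\partial_se^{i\phi}=(|q|^2-|\xi+q|^2)e^{i\phi}$, which proves \eqref{key}. Integrating by parts in $\xi$ and $s$, we obtain
\begin{equation}\label{ibp}
|q|^2\,\widehat{JG_1}=\widehat{JAG_1}+\widehat{JBG_1},\qquad
A=-\frac{\Delta_\xi}{4s^2},\quad B=-i\partial_s+\frac{in}{2s}.
\end{equation}
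There are no boundary terms in $s$, since $G_1$ vanishes for $s\le s_0/2$ and decays exponentially. To justify the integration in $\xi$, insert $1-\beta(\delta|\xi|)$ and let $\delta\to0$. Identity \eqref{ibp} also holds with $BG_1$ in place of $G_1$.

Let $\kappa$ be the convolution kernel of the multiplier $|q|^{-2}\beta(2|q|^2/M)$. The piece of the multiplier on $|q|\sim2^j\sqrt M$, $j\ge0$, has a kernel of $L^1$ norm $O(4^{-j}/M)$, by scaling. So $\|\kappa\|_1\lesssim1/M$. The multiplier equals $|q|^{-2}$ on the Fourier support of $G_1$ and of its derivatives. Two applications of \eqref{ibp} therefore give
\[
JG_1=\kappa*JAG_1+\kappa*\kappa*J(AB+B^2)G_1 .
\]
By \eqref{control},
\[
|AG_1|\lesssim\mu^2s^{-2}g,\qquad|(AB+B^2)G_1|\lesssim(\mu^2s^{-3}+s^{-2})g,
\]
and both functions vanish for $s\le s_0/2$. Hence $JG_1$ contributes the measure
\[
C\,1_{s\ge s_0/2}\Big(\mu^2s^{-2}|\kappa(y)|+(\mu^2s^{-3}+s^{-2})|\kappa*\kappa(y)|\Big)\,ds\,dy .
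\]
Its mass is $\lesssim\mu^2s_0^{-1}M^{-1}+(\mu^2s_0^{-2}+s_0^{-1})M^{-2}\lesssim s_0$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} boundedness of the wave operator for Mikhlin-type potentials}

\subsection{Some lemmas}

Let $D(t,r)$ denote the open disc in $\mathbb C$ with center $t$ and radius $r$, and put
\[
\Sigma=\bigcup_{t\ge0}D\Big(t,\frac{1+t}{2c}\Big).
\]
By the triangle inequality, $D(t+s,s/2c)\subset\Sigma$ whenever $t\in\Sigma$ and $s>0$. So for bounded holomorphic $F$ on $\Sigma$, Cauchy's inequality gives
\begin{equation}\label{cauchy}
|(s\partial_s)^lF(t+s)|\lesssim\sup_\Sigma|F|,\qquad t\in\Sigma,\ s>0,\ l\le2 .
\end{equation}

\begin{lemma}\label{pot}
We can write $V(x,t)=\int e^{ix\cdot\xi}v(\xi,t)\,d\xi$ with $v=\sum_{j\ge0}v_j$. Each $v_j$ is smooth on $\R^n\times\Sigma$ and holomorphic in $t$, and
\begin{equation}\label{vj}
|\partial_\xi^\alpha v_j(\xi,t)|\le2^{j(|\alpha|-\sigma)}b_j(\xi),\qquad|\alpha|\le4,\ t\in\Sigma .
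\end{equation}
The majorants satisfy
\begin{equation}\label{bj}
\|b_j\|_\infty+\sup_\xi\int(1+|\eta|^{-2})\,b_j(\eta-\xi)\,d\eta\lesssim N .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cond}, $w(\xi,\cdot)$ is real analytic on $[0,\infty)$. Its Taylor series at $t$ converges on $D(t,(1+t)/2c)$ and is bounded there by $2w_0(\xi)$. These series agree on overlaps, so they extend $w(\xi,\cdot)$ holomorphically to $\Sigma$.

Let $1=\sum_{j\ge0}\chi_j(x)$ be a standard smooth dyadic partition, with $\chi_j$ supported where $\langle x\rangle\sim2^j$. Write $\chi_j(x)\langle x\rangle^{-\sigma}=\int e^{ix\cdot\xi}k_j(\xi)\,d\xi$. By scaling, $\|\partial^\alpha k_j\|_1\lesssim2^{j(|\alpha|-\sigma)}$ for $|\alpha|\le4$. Take
\[
v_j=k_j*w,\qquad b_j=2\sum_{|\alpha|\le4}2^{j(\sigma-|\alpha|)}|\partial^\alpha k_j|*w_0 .
\]
Then \eqref{vj} holds and $\|b_j\|_1+\|b_j\|_\infty\lesssim N$. This gives \eqref{bj}, because $|\eta|^{-2}$ is locally integrable for $n\ge3$.
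\end{proof}

An \emph{amplitude} is a high-frequency function $F(\xi,t,z)$ on $\R^n\times\Sigma\times\R^n$ with two properties. The derivatives $\partial_\xi^\alpha F$, $|\alpha|\le2$, are continuous and holomorphic in $t$, and
\[
F^\sharp(\xi,z):=\sup_{t\in\Sigma}\max_{|\alpha|\le2}|\partial_\xi^\alpha F(\xi,t,z)|
\]
belongs to $X_1\cap X_\infty$. For $\epsilon>0$ define
\begin{equation}\label{K}
KF(\eta,t,z)=i\int_0^\infty\!\!\int e^{-\epsilon s}e^{is|\xi|^2}v(\eta-\xi,t)\,F(\xi,t+s,z+2s\xi)\,d\xi\,ds .
\end{equation}

\begin{lemma}\label{contr}
Let $M\ge1$. Then $K$ maps amplitudes to amplitudes, and $(KF)^\sharp\le\cP F^\sharp$. Here $\cP$ is a positive linear operator, independent of $\epsilon$, with
\[
\|\cP\|_{X_p\to X_p}\le C_1NM^{-1/2},\qquad1\le p\le\infty .
\]
\end{lemma}

\begin{proof}
The derivatives $\partial^\alpha v$, $|\alpha|\le2$, are bounded and continuous, and \eqref{K} converges absolutely. So $\partial^\alpha_\eta KF$ is continuous and holomorphic in $t$. Also $KF$ has high frequency, being a superposition of $z$-translates of $F$.

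Fix $\eta$, $t\in\Sigma$ and $|\alpha|\le2$. Then
\[
\partial_\eta^\alpha KF(\eta,t,\cdot)=i\sum_jJ_\epsilon G_j,\qquad
G_j(\xi,s,z)=(\partial^\alpha v_j)(\eta-\xi,t)\,F(\xi,t+s,z).
\]
By \eqref{cauchy} and \eqref{vj}, $G_j$ is controlled by $C2^{j(2-\sigma)}b_j(\eta-\xi)F^\sharp(\xi,z)$ at scale $2^j$. Lemma \ref{HF} now gives $(KF)^\sharp\le\cP F^\sharp$, where
\[
\cP g(\eta,z)=C\sum_j2^{j(2-\sigma)}\iint b_j(\eta-\xi)\,g(\xi,z+2s\xi-y)\,d\nu_{2^j}(s,y)\,d\xi .
\]
By Minkowski's inequality and \eqref{bj},
\[
\|\cP g\|_{X_p}\lesssim NM^{-1/2}\sum_j2^{j(3-\sigma)}\int\|g(\xi,\cdot)\|_p\,d\xi .
\]
The series converges because $\sigma>3$.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp} boundedness of the Born series on high frequency space}

From now on $M\ge\max(1,4C_1^2N^2)$, so that $\|\cP\|_{X_p\to X_p}\le1/2$.

\begin{proposition}\label{dom}
There is a positive linear operator $T$, independent of $\epsilon$, such that $\|T\|_{L^p\to L^p}\lesssim1+N$ for $1\le p\le\infty$ and
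\[
|W_\epsilon f|\le T|f|\quad\text{a.e.},\qquad f\in\cS,\ \epsilon>0 .
\]
\end{proposition}

\begin{proof}
Let $\psi=\beta_Mf$. Then $|\psi|\le T_0|f|$, where $T_0$ is convolution with the total variation of the kernel of $\beta_M$. Define amplitudes
\[
F_0(\xi,t,z)=v(\xi,t)\psi(z),\qquad F_k=K^kF_0 .
\]
With $b=\sum_j2^{j(2-\sigma)}b_j$, Lemmas \ref{pot} and \ref{contr} give
\begin{equation}\label{Fk}
F_k^\sharp\le\cP^k(b\otimes T_0|f|),\qquad
\|F_k^\sharp\|_{X_p}\lesssim N(C_1NM^{-1/2})^k\|f\|_p .
\end{equation}

The Born terms are the $L^2$-valued functions of $t\ge0$ given by
\[
u_0(t)=e^{-itH_0}\psi,\qquad
u_{k+1}(t)=i\int_0^\infty e^{-\epsilon s}e^{isH_0}V(t+s)u_k(t+s)\,ds .
\]
We claim that
\begin{equation}\label{rep}
V(t)u_k(t)=\int e^{ix\cdot\xi}\,e^{-itH_0}F_k(\xi,t,\cdot)\,d\xi .
\end{equation}
This is clear for $k=0$. If it holds for $k$, then \eqref{CL} gives
\[
u_{k+1}(t)=i\int_0^\infty\!\!\int e^{-\epsilon s}e^{ix\cdot\xi+is|\xi|^2}\,e^{-itH_0}F_k(\xi,t+s,\cdot+2s\xi)\,d\xi\,ds ,
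\]
and the integral converges absolutely in $L^2$. Multiplying by $V(x,t)=\int e^{ix\cdot(\eta-\xi)}v(\eta-\xi,t)\,d\eta$ gives \eqref{rep} for $k+1$. Setting $t=0$ instead gives $u_{k+1}(0)=iI_\epsilon F_k$.

Next, insert Duhamel's formula
\[
U(0,t)=e^{itH_0}+i\int_0^tU(0,t')V(t')e^{i(t-t')H_0}\,dt'
\]
into \eqref{abel} $k$ times. This yields
\[
\Omega_\epsilon\psi=\sum_{j=0}^ku_j(0)+i\int_0^\infty e^{-\epsilon t}U(0,t)V(t)u_k(t)\,dt .
\]
By \eqref{rep} and unitarity, the last term has $L^2$ norm at most $\epsilon^{-1}\|F_k^\sharp\|_{X_2}$. This tends to $0$ by \eqref{Fk}. Therefore
\begin{equation}\label{series}
W_\epsilon f=\beta_Mf+i\sum_{k\ge0}I_\epsilon F_k .
\end{equation}

By \eqref{cauchy} with $t=0$, $F_k$ is controlled by $CF_k^\sharp$ at scale $1$. So Lemma \ref{ICL} gives $|W_\epsilon f|\le T|f|$, where
\[
T\varphi=T_0\varphi+C\sum_{k\ge0}\cQ\cP^k(b\otimes T_0\varphi).
\]
The bound on $T$ follows from \eqref{Q} and $\|\cP\|\le1/2$.
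\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Boundedness.} By \eqref{cond}, $V(\cdot,t)$ is bounded in $L^2\cap L^\infty$. The free dispersive estimate then gives
\[
\|V(t)e^{-itH_0}f\|_2\lesssim N\langle t\rangle^{-n/2}(\|f\|_1+\|f\|_2),
\]
which is integrable in $t$. By Cook's argument $\Omega$ exists, and on $L^1\cap L^2$ it is given by \eqref{abel} with $\epsilon=0$. It follows that
\begin{equation}\label{cook}
\|W_\epsilon-W_0\|_{L^1\cap L^2\to L^2}\to0\qquad(\epsilon\downarrow0).
\end{equation}
Hence the inequality $|W_\epsilon f|\le T|f|$ extends to $\epsilon=0$, and by density to all $f\in L^2$. For $f,\varphi\in L^2$ we then have
\[
|\langle W_\epsilon^*f,\varphi\rangle|\le\langle|f|,T|\varphi|\rangle=\langle T^*|f|,|\varphi|\rangle,
\]
so $|W_\epsilon^*f|\le T^*|f|$. By duality, $T^*$ obeys the same $L^p$ bounds as $T$. This proves (i), by density for $p<\infty$ and by duality for $p=\infty$.

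\medskip\noindent
\textbf{Convergence on $L^p$.} Let $f\in\cS$. By \eqref{cook}, $W_\epsilon f\to W_0f$ in $L^2$. Testing against $L^2$ functions supported in a ball, we see from \eqref{cook} that also $W_\epsilon^*f\to W_0^*f$ in $L^2_{\rm loc}$. The two families are dominated by $T|f|$ and $T^*|f|$, so they converge in $L^p$ for $1\le p<\infty$. By (i) and density, this holds for all $f\in L^p$. The case $p=1$ gives weak-$*$ convergence on $L^\infty$.

\medskip\noindent
\textbf{Convergence on $C_0$.} Let $\tau_hf=f(\cdot+h)$ with $|h|\le1$. Since $K$ commutes with translations in $z$, \eqref{series} gives
\[
[\tau_h,W_\epsilon]f=i\sum_{k\ge0}I_\epsilon\big[(e^{ih\cdot\xi}-1)F_k\big],
\]
where $F_k$ is now built from $\tau_hf$. The function in brackets is controlled by $C\min(1,|h|\langle\xi\rangle)F_k^\sharp$ at scale $1$. By Lemma \ref{ICL}, \eqref{Q} and \eqref{Fk}, the commutator has norm $\lesssim N|h|$ on every $L^p$, and so does its adjoint.

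Thus, for $f\in\cS$, the functions $W_\epsilon f$ and $W_\epsilon^*f$ are Lipschitz, uniformly in $\epsilon$. As they converge in $L^2$, they lie in $C_0$ and converge uniformly. Density of $\cS$ in $C_0$ completes the proof. \qed

\subsection{An example}

The following example is not used above. It shows that weak-$*$ convergence on $L^\infty$ cannot be improved to strong convergence.

\begin{example}\label{ex}
Let $n=3$ and $v(\xi,t)=\gamma e^{-|\xi|^2}$, with $\gamma>0$ a small constant. For every $M$ as in Theorem \ref{main}, there is $f\in L^\infty$ such that $W_\epsilon f$ does not converge in $L^\infty$ as $\epsilon\downarrow0$.
\end{example}

\begin{proof}
Let $\lambda=\sqrt{2M}$ and $f=\beta_{\lambda^2}e^{-i\lambda|x|}$, so that $\beta_Mf=f$. Apply \eqref{Fk} and \eqref{series} with $\lambda^2$ in place of $M$, and pass to $L^\infty$ by duality. Since $N\lesssim\gamma$, we get
\[
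\|W_\epsilon f-f-iI_\epsilon G\|_\infty\lesssim\gamma^2/\lambda,\qquad G(\xi,s,z)=\gamma e^{-|\xi|^2}f(z).
\]
The symbol of $\beta_{\lambda^2}$ equals $1$ on $|q|=\lambda$. So for every unit vector $e$ and every $y$, we have $e^{i\lambda R}f(Re+y)\to e^{-i\lambda e\cdot y}$ as $R\to\infty$.

Fix a unit vector $e$ and $d>0$. In \eqref{polar} take $x=Re$ and $\epsilon=d/R$, and let $R\to\infty$. Estimate \eqref{radial} provides an integrable majorant in $(\rho,\omega)$. Only directions with $a:=-e\cdot\omega>0$ survive, and for these $\epsilon u\to da$ and $S_\omega e\cdot\omega=a$. By Fourier inversion in $\rho$,
\begin{align*}
e^{i\lambda R}I_{d/R}G(Re)&\to2\pi\gamma\int_0^1\!\int_\R e^{-2i\lambda a\rho}\int_0^\infty e^{ir\rho}\,re^{-r^2-da/r}\,dr\,d\rho\,da\\
&=\frac{\pi^2\gamma}{\lambda}\,(1-e^{-4\lambda^2})\,e^{-d/(2\lambda)} .
\end{align*}
The limits for $d=\lambda$ and $d=2\lambda$ differ by at least $\gamma/\lambda$. Hence
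\[
\liminf_{R\to\infty}\|W_{\lambda/R}f-W_{2\lambda/R}f\|_\infty\ge(\gamma-C\gamma^2)/\lambda>0 .\qedhere
\]
\end{proof}

\end{document}
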